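# The morphisms and the objects of the Roquette category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouc proved that in the Roquette category $\mathcal R_p$ every finite $p$-group is uniquely a sum of edges of Roquette groups, and he computed the products of these edges. We extend this to the whole category. We give a matrix model for all morphisms, including the 2-torsion of $\mathcal R_2$. We classify all objects by multiplicities and an ideal class, and we compute all tensor products and the Grothendieck group. Finally, the possible ratios of orders of $p$-groups isomorphic in $\mathcal R_p$ are exactly the powers of $p^{2(p-1)}$.

## 1. Introduction

### 1.1 Previous results

Let $B$ be the Burnside functor on finite $p$-groups. Let $\delta$ be the element "lines minus points" of the projective plane over $\mathbb F_p$, in the Burnside group of a Sylow $p$-subgroup of $PGL_3(\mathbb F_p)$. Let $B_\delta$ be the biset subfunctor it generates.

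The tensor category $\mathcal R_p$ is obtained from finite $p$-groups, with
$$\operatorname{Hom}(P,Q)=(B/B_\delta)(Q\times P^{op}),$$
by adjoining direct sums and then direct summands. Bouc completes in the other order; Remark 4.2 shows that the result is the same. The *edge* $\partial P$ is the faithful summand of $P$.

Let $\mathfrak R$ be the set of isomorphism classes of Roquette $p$-groups. For $p=2$ we omit $C_2$, since $\partial C_2\cong\mathbf 1$. Bouc's main theorem [B1] states:

* every finite $p$-group is a direct sum of edges $\partial R$ with $R\in\mathfrak R$;
* the multiplicities in any such sum are unique;
* $\partial R\times\partial R'\cong\nu_{R,R'}\,\partial(R\diamond R')$, for an explicit integer $\nu_{R,R'}$ and an explicit $R\diamond R'\in\mathfrak R$.

The additive functors on $\mathcal R_p$ are the rational $p$-biset functors [B2]. For odd $p$, later work computes the multiplicities from conjugacy classes [B4] and relates them to $K_1(\mathbb QP)$ [B5].

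To my knowledge these are the best results on the structure of $\mathcal R_p$. They leave three gaps.

1. For $p=2$ the morphism groups have torsion. Its structure as a biset functor is known [B2], but there is no description of composition independent of bisets.
2. They classify only sums of edges, not arbitrary objects.
3. Bouc found 2-groups of different orders that are isomorphic in $\mathcal R_2$, but could find no such example for odd $p$ [B1, after 5.16].

We fill all three.

### 1.2 Morphisms

Put $\Gamma=\operatorname{Gal}(\mathbb Q(\mu_{p^\infty})/\mathbb Q)$, and let $s$ denote the Frobenius–Schur indicator. The faithful irreducible characters of a Roquette group $R$ form one $\Gamma$-orbit $\Omega_R$. Their character field $K_R$ and indicator are as follows, with $\zeta=\zeta_{2^{n-1}}$.

| $R$ | $K_R$ | $s$ |
|---|---|---|
| $\mathbf 1$, $C_2$ | $\mathbb Q$ | $1$ |
| $C_{p^n}$, $p^n>2$ | $\mathbb Q(\zeta_{p^n})$ | $0$ |
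| $D_{2^n}$, $n\ge4$ | $\mathbb Q(\zeta+\zeta^{-1})$ | $1$ |
| $Q_{2^n}$, $n\ge3$ | $\mathbb Q(\zeta+\zeta^{-1})$ | $-1$ |
| $SD_{2^n}$, $n\ge4$ | $\mathbb Q(\zeta-\zeta^{-1})$ | $0$ |

For $p=2$, every number field in $\mathbb Q(\mu_{2^\infty})$ occurs. Put $G_R=\operatorname{Gal}(K_R/\mathbb Q)$ and $A_R=\mathbb ZG_R$.

A *signed set* is a finite disjoint union of copies of the $\Gamma$-sets $\Omega_R$, with the function $s$. For points $x,y,\dots$ of signed sets, let $\Gamma_{xy\cdots}$ be their common stabilizer and $K_{xy\cdots}$ its fixed field. Call $(y,x)$ a *dihedral pair* if $s(y)s(x)=1$ and $K_{yx}\ne\mathbb Q$. There are no dihedral pairs for odd $p$.

The objects of $\mathcal M_p$ are the signed sets. A morphism $\Omega\to\Omega'$ is a pair $(a,t)$ of $\Gamma$-invariant matrices indexed by $\Omega'\times\Omega$, such that

* $a_{yx}\in\mathbb Z$, and $a_{yx}$ is even if $s(y)s(x)=-1$;
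* $t_{yx}\in\mathbb F_2$, and $t_{yx}=0$ unless $(y,x)$ is dihedral.

For $(b,u):\Omega'\to\Omega''$ put $(b,u)\circ(a,t)=(ba,w)$, where for a dihedral pair $(z,x)$
$$
w_{zx}=\sum_{y\in\Omega'/\Gamma_{zx}}\Big([K_{zy}=K_{zyx}]\,u_{zy}a_{yx}+[K_{yx}=K_{zyx}]\,b_{zy}t_{yx}+\kappa(K_{zyx}/K_{zx})\,b_{zy}a_{yx}\Big).\tag{1}
$$
Here a bracket is 1 if its condition holds and 0 otherwise, and
$$\kappa(L/K)=[L\neq K\text{ and }\sqrt{-1}\notin L].$$

**Theorem A.** *$\mathcal M_p$ is an additive category, and $P\mapsto\operatorname{Irr}(P)$ extends to an additive equivalence from $\mathcal R_p$ to the idempotent completion of $\mathcal M_p$. It sends $\partial R$ to $\Omega_R$, up to isomorphism. The matrix $a$ of a virtual biset is the matrix of its action on characters.*

Thus rational $p$-biset functors are the additive functors on $\mathcal M_p$. Formula (1) also gives
$$\operatorname{End}(\partial R)=A_R[\epsilon]/(2\epsilon,\epsilon^2)$$
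if $R$ is dihedral or quaternion of order at least 16, and $\operatorname{End}(\partial R)=A_R$ otherwise. The proof gives an intrinsic meaning to the relation defining $\mathcal R_p$.

**Corollary A′.** *Let $X,Y$ be finite $G$-sets, with $G$ a $p$-group. Then $X-Y\in B_\delta(G)$ if and only if their permutation modules over $\mathbb Q(\sqrt p)$, with the standard forms, are $G$-isometric.*

### 1.3 Objects and products

For $I\in\operatorname{Pic}(A_R)$, define the *twisted edge*
$$\partial R(I)=I\otimes_{A_R}\partial R.$$
That is, if $I$ is the image of an idempotent matrix over $A_R$, take the image of the same matrix on a sum of copies of $\partial R$.

For a finite set $S\subset\mathfrak R$, let $Z_S$ be the image of $\mathbb Q\Gamma$ in $\prod_{R\in S}\mathbb QG_R$. Each $\mathbb QG_R$ is a direct factor of $Z_S$. Let $j_R$ extend its units by 1 on the other factors. Writing a hat for $\otimes\widehat{\mathbb Z}$, put
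$$
U_S=\prod_{R\in S}j_R(\widehat A_R^\times)\le\widehat Z_S^\times,\qquad \operatorname{Cl}(S)=\widehat Z_S^\times/Z_S^\times U_S .
$$
Then $\operatorname{Cl}(\{R\})=\operatorname{Pic}(A_R)$. The induced maps $j_R:\operatorname{Pic}(A_R)\to\operatorname{Cl}(S)$ are jointly surjective, so $\operatorname{Cl}(S)$ is finite.

**Theorem B.**

1. *Every object of $\mathcal R_p$ is a finite direct sum of twisted edges. The $\partial R(I)$, for $R\in\mathfrak R$ and $I\in\operatorname{Pic}(A_R)$, are indecomposable and pairwise non-isomorphic.*
2. *A complete set of invariants of $\bigoplus_i\partial R_i(I_i)$ consists of the multiset of the $R_i$ and the class $\prod_i j_{R_i}(I_i)\in\operatorname{Cl}(S)$, where $S=\{R_i\}$.*
3. *If $p$ is odd and $S=\{C_{p^{n_1}},\dots,C_{p^{n_r}}\}$ with $n_1<\dots<n_r$, then*
$$\operatorname{Cl}(S)\cong\prod_{i=1}^r\operatorname{Pic}\big(\mathbb Z[x]/(f_i/f_{i-1})\big),\qquad f_0=1,\quad f_i=x^{\phi(p^{n_i})}-1 .$$

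**Theorem C.**

1. *With $T=R\diamond R'$ and $\nu=\nu_{R,R'}$, and $\Gamma$ acting diagonally on $I\otimes_{\mathbb Z}J$,*
$$\partial R(I)\times\partial R'(J)\cong(\nu-1)\,\partial T\ \oplus\ \partial T\big(\textstyle\bigwedge^\nu_{A_T}(I\otimes_{\mathbb Z}J)\big).$$
2. *The only invertible objects are $\mathbf 1$ and, for $p=2$, $\partial Q_8$.*
3. *$K_0(\mathcal R_p)=\mathbb Z^{(\mathfrak R)}\oplus\mathfrak C_p$, where $\mathfrak C_p$ is an infinite torsion ideal of square zero. Explicitly,*
$$\mathfrak C_2\cong\bigoplus_{n\ge2}\operatorname{Pic}(\mathbb Z[\zeta_{2^n}])^{\oplus 2},$$
*and for odd $p$,*
$$\mathfrak C_p\cong\operatorname{Pic}\big(\mathbb Z[x]/(1+x+\dots+x^{p-2})\big)\oplus\bigoplus_{n\ge1}\operatorname{Pic}\big(\mathbb Z[\zeta_{p^n}][C_{p-1}]\big).$$
4. *For every $p$, cancellation fails in $\mathcal R_p$, and the group $C_{p^6}\times C_p$ has inequivalent decompositions into indecomposable objects.*

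Bouc's uniqueness theorem and product formula are the untwisted cases of B(2) and C(1). By C(3), the objects they cover span a subgroup of infinite index in $K_0(\mathcal R_p)$.

**Theorem D.** *For any prime $p$ and integer $d$, there are $p$-groups $P\cong Q$ in $\mathcal R_p$ with $|P|/|Q|=p^d$ if and only if $2(p-1)$ divides $d$.*

### 1.4 Credit for the methods

The matrices $a$ alone are a special case of Tabuada and Van den Bergh's model for motives of separable algebras [TV]. They describe the category of Barker [Ba] on $p$-groups. So for odd $p$, Theorem A is a reformulation of known results. Its new content is the case $p=2$.

That case uses hermitian Morita theory, as in [HTW], and discriminants akin to the regulator constants of [DD]. Theorem B uses the genus theory of Jacobinski [J] and Fröhlich. Class groups of summands of permutation lattices go back to Dress [Dr] and Endo–Miyata [EM]. Necessity in Theorem D comes from a congruence of P. Hall.

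## 2. Quoted facts

Let $G$ be a finite $p$-group, and let $\mathbb H=(-1,-1)_{\mathbb Q}$ be the rational quaternions. Besides Bouc's main theorem we use the following; see [B1, §2 and Remark 3.4] and [B3, Ch. 9].

**(F1)** Every simple $\mathbb QG$-module $V$ is obtained by inflation and induction from the faithful simple module $\Phi_R$ of a Roquette subquotient $R$, in such a way that $\operatorname{End}\Phi_R\to\operatorname{End}V$ is an isomorphism. The group $R$ is the *type* of $V$. This endomorphism algebra is $K_R\otimes\mathbb H$ for quaternion $R$, and $K_R$ otherwise. Hence $\operatorname{Irr}(G)$ is a signed set, and the rational Schur index of $\chi$ is 2 if $s(\chi)=-1$ and 1 otherwise.

**(F2)** (Ritter–Segal.) The map $B(G)\to R_{\mathbb Q}(G)$ is onto.

**(F3)** (Bouc.) The kernel of $(B/B_\delta)(G)\to R_{\mathbb Q}(G)$ has order $2^e$, where $e$ is the number of simple $\mathbb QG$-modules of dihedral type.

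Standard facts about lattices over orders are taken from [CR].

## 3. Proof of Theorem A

### 3.1 Bimodules with forms

Call a finite-dimensional semisimple $\mathbb Q$-algebra $A$ with involution *positive* if its trace form $\operatorname{Tr}_A(xy^*)$ is positive definite. A *Euclidean* $(A',A)$-bimodule is a finite-dimensional bimodule with a positive definite symmetric $\mathbb Q$-form satisfying
$$\langle a'ma,n\rangle=\langle m,a'^*na^*\rangle.$$

Give $N\otimes_AM$ the *quotient form*: identify it with the orthogonal complement of the kernel of $N\otimes_{\mathbb Q}M\to N\otimes_AM$. This product is associative, since either bracketing gives the quotient form from the triple tensor product over $\mathbb Q$.

The bimodule $A$ with its trace form is a unit. Indeed, let $(e_i)$ be an orthonormal basis of $A\otimes\mathbb R$. The action map $\mu:A\otimes M\to M$ satisfies $\mu\mu^*=\sum e_ie_i^*$. This element is 1, because for all $a$
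$$\operatorname{Tr}\Big(a\sum e_ie_i^*\Big)=\sum\langle ae_i,e_i\rangle=\operatorname{Tr}(a).$$
The right action is treated in the same way.

If $c$ is a positive self-adjoint bimodule automorphism of $M$, write $M^c$ for $M$ with the form $\langle c\,\cdot,\cdot\rangle$. The map $1\otimes c$ preserves the above kernel and its complement, so
$$N\otimes_AM^c=(N\otimes_AM)^{1\otimes c},\tag{2}$$
and likewise on the other side.

Let $\mathcal E$ be the following additive category. Its objects are the positive algebras. Its morphism groups are the Grothendieck groups of Euclidean bimodules, modulo the relation that multiplying a form by $p$ does not change the class.

**Lemma 3.1.** *Sending a biset $U$ to $\mathbb QU$, with orthonormal basis $U$, defines a functor to $\mathcal E$ that kills $B_\delta$.*

*Proof.* The natural basis of $\mathbb QV\otimes_{\mathbb QQ}\mathbb QU=\mathbb Q(V\times_QU)$ is orthogonal. The squared length of a basis vector is the reciprocal of the size of the corresponding $Q$-orbit. This is a power of $p$, constant on each transitive sub-biset. So composition is preserved. So are identities, since the trace form of $\mathbb QP$ is $|P|$ times the standard form.

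The incidence map $\iota$ of the projective plane satisfies $\iota^*\iota=p$ on vectors of sum zero. The subspaces of constant functions on points and on lines are isometric. Hence $\delta$ maps to zero. By functoriality, $B_\delta(G)$ maps to zero in $\mathcal E(\mathbb Q,\mathbb QG)$ for every $G$. For $G=Q\times P^{op}$, this group is $\mathcal E(\mathbb QP,\mathbb QQ)$. ∎

For a point $x$ of a signed set, put $D_x=K_x\otimes\mathbb H$ if $s(x)=-1$, and $D_x=K_x$ otherwise. Conjugation is the only positive involution on $D_x$, as one sees after tensoring with $\mathbb R$. Let $D(\Omega)$ be the product of the $D_x$ over orbit representatives. We identify $\Omega$ with the set of simple $\mathbb C\otimes D(\Omega)$-modules.

**Lemma 3.2.** *Choose an invariant positive definite form on each simple $\mathbb QP$-module. The sum of these modules is an isomorphism $D(\operatorname{Irr}P)\to\mathbb QP$ in $\mathcal E$.*

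*Proof.* Let $V$ be simple, let $A$ be the corresponding simple factor of $\mathbb QP$, and let $D=(\operatorname{End}V)^{op}$. The adjoint involution on $D$ is positive. By (F1), $D$ with this involution is the corresponding $D_x$.

Let $V^t$ be $V$ with its sides exchanged by the involutions. As bimodules, $V^t\otimes_AV\cong D$ and $V\otimes_DV^t\cong A$. Their forms are therefore twists of the trace forms by positive central elements. By (2), such twists are invertible in $\mathcal E$. So $V$ is invertible. ∎

### 3.2 The invariants

Let $M$ be a Euclidean $(D(\Omega'),D(\Omega))$-bimodule. Let $a_{yx}(M)$ be the multiplicity of $y$ in $M\otimes_{D(\Omega)}x$. This matrix is $\Gamma$-invariant, and tensor products give matrix products.

The two centres split $M$ into orthogonal summands $M_{yx}$, one for each $\Gamma$-orbit of pairs. The summand $M_{yx}$ is a vector space over $K=K_{yx}$.

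Suppose $s(y)s(x)\ne0$, so that $K$ is totally real. If both signs are 1, put $C_{yx}=\mathbb Q$. Otherwise let $C_{yx}$ be $\mathbb H$ with its norm form, regarded as a left, right or two-sided $\mathbb H$-module according to the signs. Then there is an isometry of bimodules
$$M_{yx}\cong C_{yx}\otimes_{\mathbb Q}M^0_{yx},\tag{3}$$
where $M^0_{yx}$ has the form $\operatorname{Tr}_{K/\mathbb Q}\circ\beta_{yx}$ for a symmetric $K$-bilinear form $\beta_{yx}$.

In the one-sided case, (3) is Gram–Schmidt over $K\otimes\mathbb H$. In the two-sided case, take for $M^0_{yx}$ the centralizer of $\mathbb H$. For $m,m'$ in it, the linear form $h\mapsto\langle hm,m'\rangle$ on $\mathbb H$ is invariant under conjugation by $i$ and $j$. It therefore vanishes on pure quaternions, which proves (3).

By (3), $a_{yx}$ is even when the signs are opposite. When they are equal, $(M^0_{yx},\beta_{yx})$ is canonical and has dimension $a_{yx}$.

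Now let $p=2$. The prime 2 is totally ramified in every number field $K\subset\mathbb Q(\mu_{2^\infty})$. Let $v_K$ be the normalized valuation above it. For a dihedral pair define
$$t_{yx}(M)=v_K(\det\beta_{yx})\bmod 2 .$$
Since $K\neq\mathbb Q$, rational numbers have even valuation in $K$. So $(a,t)$ is well defined on morphisms of $\mathcal E$, and it sends identities to $(1,0)$. For odd $p$ put $t=0$.

**Lemma 3.3.** *Let $K\subseteq L$ be number fields in $\mathbb Q(\mu_{2^\infty})$, with $K$ real. Let $h$ be a nondegenerate hermitian form of rank $n$ over $L$, meaning a symmetric form if $L$ is real. Then*
$$v_K(\det \operatorname{Tr}_{L/K}h)\equiv v_L(\det h)+n\,\kappa(L/K)\pmod 2 .$$

*Proof.* Let $d_{L/K}$ be the determinant of $\operatorname{Tr}_{L/K}(\xi\bar\eta)$. Diagonalizing $h$ gives, modulo squares,
$$\det\operatorname{Tr}_{L/K}h=d_{L/K}^{\,n}\,N_{L/K}(\det h).\tag{4}$$
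Since $v_K\circ N_{L/K}=v_L$, it suffices to show that $v_K(d_{L/K})\equiv\kappa(L/K)$. This is clear if $L=K$.

Otherwise $L=L_0(\sqrt c)$ is a quadratic extension of a real field $L_0\supseteq K$. If $\sqrt{-1}\in L$, take $c=-1$. If not, then $L=\mathbb Q(\zeta\pm\zeta^{-1})$ with $\zeta$ of order at least 8, and $L_0=\mathbb Q(\zeta^2+\zeta^{-2})$. Take
$$c=(\zeta\pm\zeta^{-1})^2=\pm(1\pm\zeta^2)(1\pm\zeta^{-2}),$$
which is a uniformizer of $L_0$.

In either case $d_{L/L_0}=\pm4c$. Applying (4) to $L_0/K$ gives $v_K(d_{L/K})\equiv v_{L_0}(c)$, as required. ∎

**Proposition 3.4.** *If $M$ and $N$ have invariants $(a,t)$ and $(b,u)$, then $Y=N\otimes_{D(\Omega')}M$ has invariants $(ba,w)$, with $w$ given by (1).*

*Proof.* Fix a dihedral pair $(z,x)$ and put $K=K_{zx}$. The centre of $D(\Omega')$ acts on $Y$, compatibly with adjoints. It splits $Y^0_{zx}$ orthogonally into pieces indexed by $y\in\Omega'/\Gamma_{zx}$.

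The piece indexed by $y$ is a vector space over $L=K_{zyx}$. Extension of scalars to $\mathbb C$ shows that its dimension is $b_{zy}a_{yx}$. Its $K$-form is $\operatorname{Tr}_{L/K}h$ for a unique hermitian form $h$ over $L$. By Lemma 3.3 it remains to prove
$$v_L(\det h)\equiv[K_{zy}=L]\,u_{zy}a_{yx}+[K_{yx}=L]\,b_{zy}t_{yx}.\tag{5}$$

If $s(y)=0$, then $L$ is not real and $\det h$ lies in its real subfield. So $v_L(\det h)$ is even, and both sides of (5) vanish.

If $s(y)\ne0$, apply (3) to $N_{zy}$ and $M_{yx}$. Their product is the tensor product over $\mathbb Q$ of two factors.

* The first is $C_{zy}\otimes C_{yx}$, taken over $\mathbb Q$ or $\mathbb H$ according to $s(y)$.
* The second is $N^0_{zy}\otimes_{K_y}M^0_{yx}$. On its $L$-component the quotient form is $\operatorname{Tr}_{L/\mathbb Q}(\beta_{zy}\otimes\beta_{yx})$, with both forms extended to $L$. To see this, tensor with $\mathbb R$. Each space becomes an orthogonal sum over real embeddings, and the quotient retains the pairs of embeddings that agree on $K_y$.

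Thus $h\cong q\otimes\beta_{zy}\otimes\beta_{yx}$. Here $q$ is the rational form on the first factor, restricted to the centralizer of $\mathbb H$ if $s(x)=-1$. In particular $v_L(\det q)$ is even.

If $s(y)=-s(x)$, then $q$ has rank 4, and both sides of (5) vanish. If $s(y)=s(x)$, then $q$ has rank 1, so
$$v_L(\det h)\equiv a_{yx}\,v_L(\det\beta_{zy})+b_{zy}\,v_L(\det\beta_{yx}).$$
Elements of proper subfields of $L$ have even valuation in $L$. This gives (5). ∎

### 3.3 Bijectivity

Lemmas 3.1 and 3.2 and Proposition 3.4 give additive maps
$$F:\operatorname{Hom}_{\mathcal R_p}(P,Q)\to\mathcal M_p(\operatorname{Irr}P,\operatorname{Irr}Q)$$
that preserve composition and identities. We show that they are bijective.

Put $G=Q\times P^{op}$. The pair $(y,x)$ corresponds to an irreducible character of $G$ with field $K_{yx}$ and indicator $s(y)s(x)$. By (F1), the allowed matrices $a$ form the group $R_{\mathbb Q}(G)$. By (F2), they all occur.

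The orbits of dihedral pairs correspond to the simple $\mathbb QG$-modules of dihedral type. By (F3), the group of morphisms with $a=0$ has the same order as the group of allowed matrices $t$. So it suffices to realize $(0,t)$ when $t$ is the indicator function of one dihedral orbit.

Let $V$ be the corresponding simple module. Let $R=\langle\rho,\sigma\rangle$ be its type, with $\rho$ a generating rotation, $\sigma$ a reflection, and centre $Z$. Put $H_0=\langle\sigma\rangle$, $H_1=\langle\rho\sigma\rangle$, and
$$\delta_R=(R/H_0-R/H_0Z)-(R/H_1-R/H_1Z).$$
The $Z$-fixed part of $\mathbb Q(R/H_i)$ is $\mathbb Q(R/H_iZ)$ with its form doubled. Its orthogonal complement $\Phi_i$ is a copy of $\Phi_R$.

The equivariant map $f:gH_1\mapsto gH_0+g\rho H_0$ satisfies $f^*f=2+\rho+\rho^{-1}$. On $\Phi_R$ this central element acts as $\pi=2+\zeta+\zeta^{-1}$, a uniformizer of $K_R$. Hence $\delta_R$ has class $[\Phi_0]-[\Phi_0^{\pi}]$ in $\mathcal E$.

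Inflate and induce $\delta_R$ to $G$. By (F1) and (2), the result has class $[V]-[V^\pi]$. Lemma 3.2 and (2) turn this into a difference of two rank-one forms on the chosen orbit, whose ratio is $\pi$. Its invariants are the required $(0,t)$. So $F$ is bijective.

Composition in $\mathcal M_p$ is bilinear and is computed orbit by orbit, and every transitive signed set occurs in some $\operatorname{Irr}(R)$. The category axioms for $\mathcal M_p$ therefore follow from the bijectivity of $F$. For the same reason, $F$ induces an equivalence on completions.

The ideal $\mathcal T$ of morphisms with $a=0$ satisfies $\mathcal T^2=0$, by (1). The idempotent defining $\partial R$ acts on characters as the projection onto $\Omega_R$. Idempotents congruent modulo a nilpotent ideal have isomorphic images, so $F(\partial R)\cong\Omega_R$. This proves Theorem A. ∎

*Proof of Corollary A′.* Put $k=\mathbb Q(\sqrt p)$. Over $k$, multiplying a form by $p$ does not change its isometry class. If $X-Y\in B_\delta(G)$, Lemma 3.1 therefore shows that $kX$ and $kY$ are stably isometric. Witt cancellation over the semisimple algebra $kG$ makes them isometric.

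Conversely, suppose they are isometric, and view $X,Y$ as morphisms $\mathbf 1\to G$. They have the same matrix $a$. For a dihedral pair with field $K$, their forms $\beta$ become isometric over $k\otimes K$. This algebra is $K\times K$, since $\sqrt2\in K$. So the matrices $t$ also agree, and Theorem A applies. ∎

## 4. Proof of Theorem B

Since $\mathcal T^2=0$, the category $\mathcal A=\mathcal R_p/\mathcal T$ is idempotent complete and has the same isomorphism classes as $\mathcal R_p$. We work in $\mathcal A$.

The assignment $\mathcal L(P)=\mathbb Z[\operatorname{Irr}P]$ extends to a faithful tensor functor from $\mathcal A$ to $\mathbb Z\Gamma$-lattices, with $\mathcal L(\partial R(I))=I$. By Theorem A, it is full for odd $p$. For $p=2$ it becomes full after inverting 2.

For a prime $\ell$, tensor the morphism groups with $\mathbb Z_\ell$ and split idempotents. The result $\mathcal A_\ell$ is a Krull–Schmidt category. Two objects are *in the same genus* if they are isomorphic in every $\mathcal A_\ell$.

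**Proposition 4.1.** *Every object $Y$ is in the genus of a unique sum $\bigoplus_{R\in\mathfrak R}m_R\,\partial R$.*

*Proof.* Recall that, for a finite group $G$, projective $\mathbb Z_\ell G$-lattices are determined by their characters. These characters vanish on elements of order divisible by $\ell$.

**The case $p=2$.** The rings $\mathbb Z_2G_R$ are local, so the edges are indecomposable in $\mathcal A_2$. They are also pairwise non-isomorphic there. Indeed, $\mathcal L$ detects $K_R$. Distinct members of $\mathfrak R$ with the same field have opposite signs, so all matrices between their edges are even.

The object $Y$ is a summand of a sum of edges. Hence it is isomorphic in $\mathcal A_2$ to a unique sum of edges $X$, and $\mathcal LX$ and $\mathcal LY$ have the same character. The group $\Gamma$ acts on them through a finite 2-group. For odd $\ell$, their $\ell$-adic completions are therefore projective, hence isomorphic. As $\mathcal L$ is fully faithful at $\ell$, we get $X\cong Y$ in $\mathcal A_\ell$.

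**The case $p$ odd.** Regard $Y$ as a lattice, with character $\chi$. Put $G_n=(\mathbb Z/p^n)^\times$. For some $N\ge1$, $Y$ is a summand of a sum of lattices $\mathbb ZG_n$ with $0\le n\le N$. For $n\geq1$ write $G_n=\Delta\times U_n$, with cyclic factors of orders $p-1$ and $p^{n-1}$.

For $\ell\ne p$ and $n\ge1$, the lattice $\mathbb Z_\ell G_n$ is projective over $\mathbb Z_\ell G_N$. So for $\ell\mid p-1$,
$$Y_\ell\cong\mathbb Z_\ell^{\,c_\ell}\oplus(\text{projective}),\tag{6}$$
and $\chi(g)=c_\ell$ whenever $\ell$ divides the order of $g$. Evaluating at a generator of $\Delta$ shows that the $c_\ell$ have a common value $m_0$. Thus $\chi-m_0$ vanishes outside $U_N$, and
$$\chi=m_0+\operatorname{reg}_\Delta\otimes\,\eta$$
for a function $\eta$ on $U_N$.

Split $Y_p$ into eigenspaces for the characters $\omega:\Delta\to\mathbb Z_p^\times$. By Krull–Schmidt, each eigenspace is a sum of the indecomposable lattices $\mathbb Z_pU_n$. The characters of these lattices are linearly independent, so each eigenspace is determined by its character.

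For $\omega\neq1$ that character is $\eta$. Hence $\eta=\sum_{n\ge1}m_n\operatorname{reg}_{U_n}$ with integers $m_n\ge0$. The lattice $X=\bigoplus_{n\ge0}(\mathbb ZG_n)^{m_n}$ has character $\chi$, and so $X_p\cong Y_p$.

For $\ell\mid p-1$, (6) gives $X_\ell\cong Y_\ell$. At all other primes both lattices are projective, hence isomorphic. Uniqueness follows from the linear independence of the characters $\operatorname{reg}_{G_n}$. ∎

### The objects in one genus

Let $X=\bigoplus_{i=1}^n\partial R_i$, $S=\{R_i\}$ and $\Lambda=\operatorname{End}_{\mathcal A}X$. Then $\mathbb Q\Lambda=\operatorname{End}_\Gamma(\mathbb Q\mathcal LX)$ is a product of matrix algebras over fields, with centre $Z_S$.

Let $Y$ be in the genus of $X$. The endomorphisms of $Y$ that factor through sums of copies of $X$ form an ideal, which is the whole ring at every prime. So $Y$ is a summand of such a sum.

Consequently $\operatorname{Hom}(X,-)$ identifies the genus with the locally free right $\Lambda$-modules of rank one. Their isomorphism classes are the double cosets
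$$(\mathbb Q\Lambda)^\times\backslash\widehat{\mathbb Q\Lambda}{}^\times/\widehat\Lambda^\times .$$
By strong approximation, $SL_r$ of a number field is dense in $SL_r$ of its finite adeles. So the determinant identifies this set with
$$\widehat Z_S^\times/Z_S^\times\det(\widehat\Lambda^\times).$$

We claim that $\det(\widehat\Lambda^\times)=U_S$. Diagonal units give the inclusion $\supseteq$.

For the converse, write a unit of $\Lambda_\ell$ as $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, separating the first edge from the others. Let $(a',b')$ be the first row of its inverse. Then $a'a+b'c=1$ in the commutative semilocal ring $\mathbb Z_\ell G_{R_1}$. So $a+rb'c$ is a unit for some $r$ in that ring.

One elementary block row operation thus makes the upper left entry invertible. Two more elementary operations make the matrix block diagonal. These operations have determinant 1, so the claim follows by induction on $n$.

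The isomorphism classes in the genus are therefore in bijection with $\operatorname{Cl}(S)$. If the idele $\alpha_i$ represents $I_i$, then $\operatorname{diag}(\alpha_i)$ represents $\bigoplus\partial R_i(I_i)$. Its determinant is $\prod j_{R_i}(\alpha_i)$, and these determinants exhaust $\widehat Z_S^\times$.

With Proposition 4.1, this proves B(2) and shows that every object is a sum of twisted edges. The number $\sum m_R$ is additive and is positive on nonzero objects, so twisted edges are indecomposable. The case $n=1$ shows that they are pairwise non-isomorphic. This proves B(1).

### Computing the class group

Suppose that $\mathcal F=\{K_R:R\in S\}$ is closed under intersection. Each simple factor of $Z_S$ then occurs in $\mathbb Q[\operatorname{Gal}(K/\mathbb Q)]$ for a smallest $K\in\mathcal F$. Group the factors accordingly, as $Z_S=\prod_{K\in\mathcal F}Z_K$. Let $O_K$ be the image of $\mathbb Z\Gamma$ in $Z_K$; it may be the zero ring.

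The group $j_R(\widehat A_R^\times)$ lies in $\prod_{K\subseteq K_R}\widehat O_K^\times$. It projects onto $\widehat O_{K_R}^\times$, because a surjection of commutative semilocal rings is surjective on units. Induction on $[K:\mathbb Q]$ gives $U_S=\prod_K\widehat O_K^\times$. Hence
$$\operatorname{Cl}(S)\cong\prod_{K\in\mathcal F}\operatorname{Pic}(O_K),\tag{7}$$
and $j_R$ is extension of scalars to the $O_K$ with $K\subseteq K_R$.

For odd $p$, the fields form a chain and their Galois groups are cyclic. The rings $O_K$ are then the $\mathbb Z[x]/(f_i/f_{i-1})$. This proves B(3). ∎

**Remark 4.2.** By B(2),
$$\partial R(I)\oplus\partial R(I^{-1})\cong2\,\partial R.\tag{8}$$
For $R\ne\mathbf 1$, the right side is a summand of $\partial R\times C_p\cong p\,\partial R$, hence of the group $R\times C_p$. The trivial group has no nontrivial twists. So every indecomposable object is a summand of a single group. The two orders of completion in the definition of $\mathcal R_p$ therefore give equivalent categories.

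## 5. Proof of Theorem C

**(1)** The product is a summand of a sum of copies of $\partial R\times\partial R'\cong\nu\,\partial T$. On such objects of $\mathcal A$, the functor $\mathcal L$ is an equivalence with the finitely generated projective $A_T$-modules.

The product corresponds to $I\otimes_{\mathbb Z}J$, which has constant rank $\nu$. Since $A_T$ is noetherian of dimension one, Serre's splitting theorem gives
$$I\otimes J\cong A_T^{\nu-1}\oplus\textstyle\bigwedge^\nu(I\otimes J).$$

**(2)** An invertible object has a lattice of rank one. So it is a twisted edge with $A_R=\mathbb Z$, that is, $\mathbf 1$ or $\partial Q_8$. Conversely, $\partial Q_8\times\partial Q_8\cong\mathbf 1$ by [B1].

**(3)** By B(2), the multiplicities and the ideal class define a surjection
$$K_0(\mathcal R_p)\to\mathbb Z^{(\mathfrak R)}\oplus\varinjlim_S\operatorname{Cl}(S).$$
It is injective, because two objects with the same image become isomorphic after adding $\bigoplus_{R\in S}\partial R$ for large $S$.

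Apply (7) to the sets $S_N=\{R:K_R\subseteq\mathbb Q(\zeta_{p^N})\}$. The rings $O_K$ do not depend on $N$, and the transition maps are inclusions of factors. The rings are as follows.

* For $p=2$, $O_K=\mathbb Z[\zeta_{2^n}]$ if $K$ is cyclic of degree $2^n$, and $O_K=0$ otherwise. There are exactly two cyclic fields of each degree $2^n\ge4$.
* For odd $p$, they are $\mathbb Z$, the ring $\mathbb Z[x]/(1+\dots+x^{p-2})$, and the rings $\mathbb Z[\zeta_{p^n}][C_{p-1}]$ for $n\ge1$.

This gives the stated groups. They contain every $\operatorname{Pic}(\mathbb Z[\zeta_{p^n}])$ as a direct summand. They are infinite because only finitely many cyclotomic fields have class number one [MM].

The group $\mathfrak C_p$ is generated by the differences $[\partial R(I)]-[\partial R]$. Represent $I$ and $J$ by ideals of coprime finite indices in $A_R$ and $A_{R'}$. The sequence
$$0\to I\otimes J\to(I\otimes A_{R'})\oplus(A_R\otimes J)\to A_R\otimes A_{R'}\to0$$
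is exact, since at each prime one of the two inclusions is an isomorphism. Its terms are projective over $A_T$, so it splits. Hence $\mathfrak C_p^2=0$.

**(4)** Let $R=C_{p^6}$. Then $G_R=\Delta\times U$, where $U$ is cyclic of order $p^5$ for odd $p$, and of order 16 for $p=2$. For these $U$, the kernel group
$$\ker\Big(\operatorname{Pic}(\mathbb ZU)\to\prod_{p^i\mid |U|}\operatorname{Pic}(\mathbb Z[\zeta_{p^i}])\Big)$$
is nonzero. This follows from Cassou-Noguès's determination of the abelian groups with trivial kernel group [CR, §50].

Extend a nontrivial element of this kernel to $I\in\operatorname{Pic}(A_R)$. Then $I\ne1$, because $\mathbb ZU$ is a retract of $A_R$. Take $S=S_6$. Every map $\mathbb ZU\to O_K$ factors through some $\mathbb Z[\zeta_{p^i}]$, so $j_R(I)=1$ by (7). With $W=\bigoplus_{R'\in S}\partial R'$, Theorem B gives
$$\partial R(I)\oplus W\cong\partial R\oplus W,\qquad\partial R(I)\not\cong\partial R .$$
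Finally, (8) gives two inequivalent decompositions of $R\times C_p$. ∎

## 6. Proof of Theorem D

Put $q=(p^2-1)(p-1)$. For $d\geq0$,
$$p^d\equiv1\pmod q\iff2(p-1)\mid d.\tag{9}$$
Indeed, divisibility by $p^2-1$ forces $d=2i$, and then $(p^{2i}-1)/(p^2-1)\equiv i\pmod{p-1}$.

**Necessity.** Let $k(P)=|\operatorname{Irr}P|$. Then
$$|P|-k(P)=\sum_{\chi\ne1}(\chi(1)^2-1).$$
Each term is divisible by $p^2-1$. By (F1), every orbit of nontrivial characters has size divisible by $p-1$. This gives Hall's congruence $|P|\equiv k(P)\pmod q$.

The number $k(P)$ is the rank of $\mathcal L(P)$, so it is an isomorphism invariant in $\mathcal R_p$. Now apply (9).

**Sufficiency.** We may assume $d>0$. Put $m=d+1$ and $W=\mathbb F_p^m$. By (9), the number of hyperplanes of $W$ is
$$\frac{p^m-1}{p-1}=1+r(p^2-1)$$
for an integer $r\ge1$.

Assign integers $c_H$ to the hyperplanes $H$ as follows. One hyperplane receives $m$. Among the others, each of $m,m+1,\dots,m+r-1$ is used $p^2-1$ times. Put $c=m+r$ and $N=\sum_Hc_H$. Then $N>c$, and a geometric sum gives
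$$\sum_Hp^{2c_H}=p^{2c}.\tag{10}$$

Let $F_H$ be the field with $p^{c_H}$ elements, and choose a linear surjection $\lambda_H:F_H\to H$. On $V=\bigoplus_HF_H$ define $\beta(u,v)=\sum_H\lambda_H(u_Hv_H)\in W$. Let $P=V\times V\times W$, with product
$$(u,v,w)(u',v',w')=(u+u',\,v+v',\,w+w'+\beta(u,v')).$$
This group has order $p^{2N+m}$, and $W$ is central in it.

Let $E_n$ be the Heisenberg group of order $p^{2n+1}$, given by the same formula with the dot product on $\mathbb F_p^n$. It has $p^{2n}$ linear characters and $p-1$ other irreducible characters. All are realizable over $\mathbb Q(\zeta_p)$.

Modulo a hyperplane $H$, the pairing $\beta$ vanishes on $F_H$. On every other $F_{H'}$ it is multiplication followed by a nonzero linear form, so it is nondegenerate. Hence
$$P/H\cong C_p^{2c_H}\times E_{N-c_H}.$$

An irreducible character of $P$ that is nontrivial on $W$ is trivial on exactly one hyperplane. So by (10),
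$$k(P)=p^{2N}+(p-1)\sum_Hp^{2c_H}=p^{2N}+(p-1)p^{2c}.$$
This equals $k(Q)$ for the group $Q=C_p^{2c}\times E_{N-c}$, which has order $p^{2N+1}$.

All irreducible characters of $P$ and $Q$ are realizable over $\mathbb Q(\zeta_p)$. By (F1), every orbit of nontrivial characters is therefore isomorphic to $\Omega_{C_p}$. Theorem A gives
$$P\cong\mathbf 1\oplus\frac{k(P)-1}{p-1}\,\partial C_p\cong Q,$$
and $|P|/|Q|=p^{m-1}=p^d$. ∎
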